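\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\D{\mathcal{D}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fh{\mathfrak{h}}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Functional calculus on manifolds with ends: a short proof]{Functional calculus of operators with heat kernel bounds on manifolds with ends: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=\mathbb R^m\sharp\mathcal R^n$, $m>n\ge3$, and let $L$ be a non-negative self-adjoint operator on $L^2(M)$ whose heat kernel is dominated, up to constants, by that of the Laplace--Beltrami operator. Bui, Duong, Li and Wick proved that $\fM(\sqrt L)$ is of weak type $(1,1)$ whenever $\fM$ is of Laplace transform type. We give a short proof of their theorem, based on an energy estimate and the classical maximal ergodic inequality. It uses no Gaussian estimates, volume estimates or coverings, and it never distinguishes between the ends. As a result the theorem holds on every complete Riemannian manifold, with a bound that does not depend on the manifold.
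\end{abstract}

\maketitle

\section{Introduction}

The classical proof that an $L^2$ bounded singular integral is of weak type $(1,1)$ rests on two hypotheses: the measure is doubling, and the kernel satisfies H\"ormander's condition. Either one can be relaxed at the price of leaning on the other.

$\bullet$ Non-doubling measures: Nazarov, Treil and Volberg \cite{NTV} and Tolsa \cite{To} replaced doubling by a growth condition, for H\"older continuous kernels.

$\bullet$ Non-smooth kernels: Duong and McIntosh \cite{DMc} replaced H\"ormander's condition by a condition adapted to a semigroup, on doubling spaces and their subsets.

Bui, Duong, Li and Wick \cite{BDLW} studied a situation in which both hypotheses fail. Their space is the connected sum $\mathbb R^m\sharp\mathcal R^n$, where $\mathcal R^n=\mathbb R^n\times\mathbb S^{m-n}$ and $m>n\ge3$. Its two ends have different volume growth, so its measure is not doubling. The purpose of this note is to give a simple proof of their main theorem.

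Let $M$ be $\mathbb R^m\sharp\mathcal R^n$, or any other complete Riemannian manifold. Denote by $\mu$ its measure, by $\Delta\ge0$ its Laplace--Beltrami operator, and by $\fh_t(x,y)$ the kernel of $e^{-t\Delta}$. All we need to know about this smooth kernel is that
\begin{equation}\label{markov}
\fh_t(x,y)=\fh_t(y,x)\ge0,\qquad \int_M\fh_t(x,y)\,d\mu(y)\le1;
\end{equation}
see \cite[Chapter 7]{Gr}.

\begin{definition}[\cite{BDLW}]
A non-negative self-adjoint operator $L$ on $L^2(M)$ has a \emph{heat kernel with upper bound of Gaussian type} if there are $C_1,\alpha>0$ such that, for each $t>0$, the operator $e^{-tL}$ has a kernel $h_t$ with
\begin{equation}\label{dom}
|h_t(x,y)|\le C_1\,\fh_{\alpha t}(x,y)\quad\text{for almost all } x,y.
\end{equation}
\end{definition}

The modulus is implicit in the definition given in \cite{BDLW}, and explicit in the proof of Theorem 2.2 there. The basic examples are the Schr\"odinger operators $\Delta+V$ with $V\ge0$. We do not assume that $h_t$ is continuous or positive, or that $e^{-tL}$ is a contraction on $L^1$.

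The proof in \cite{BDLW} starts from the heat kernel estimates of Grigor'yan and Saloff-Coste \cite{GS} and the maximal theorems of \cite{DLS}. It derives Poisson kernel bounds in six cases, splits the operator into nine pieces, and treats these with Calder\'on--Zygmund and Whitney decompositions. We know of no other proof for general $L$. For the operator $\Delta$ itself on manifolds with ends, square functions are studied in \cite{BS}, and Mihlin multipliers on Hardy and $L^p$ spaces in \cite{CLY}.

Several endpoint estimates have recently been proved without geometric hypotheses. The obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS} was extended to sub-Markovian semigroups in \cite{CJLL}, and developed further in \cite{Ou,BHV}. These decompositions require a semigroup of contractions on $L^1$, whereas \eqref{dom} gives only $\|e^{-tL}\|_{1\to1}\le C_1$. Closer to our method is the work of B.~Li, Ji Li and Jinxia Li \cite{LLL}. They obtain a geometry-independent weak type estimate for the Poisson $g$-function from subordination, the maximal ergodic inequality and a convexity argument.

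We prove the following statement. For $M=\mathbb R^m\sharp\mathcal R^n$ it is the main theorem of \cite{BDLW}.

\begin{theorem}\label{main}
Suppose that $L$ satisfies \eqref{dom}. Let $\tilde m$ be a measurable function on $[0,\infty)$ with $|\tilde m|\le C_0$, and put
$$
\fM(\sqrt L)f=\int_0^\infty\sqrt L\,e^{-t\sqrt L}f\;\tilde m(t)\,dt .
$$
There is a constant $C$, depending only on $C_1$, such that
\begin{equation}\label{weak}
\mu\{|\fM(\sqrt L)f|>\lambda\}\le C\,C_0\,\frac{\|f\|_1}{\lambda},\qquad f\in L^1\cap L^2,\ \lambda>0 .
\end{equation}
Thus $\fM(\sqrt L)$ extends to an operator of weak type $(1,1)$. It is bounded on $L^p(M)$ for $1<p<\infty$.
\end{theorem}

\begin{remark}
(a) The choice $\tilde m(t)=t^{-2is}/\Gamma(1-2is)$ gives the imaginary power $L^{is}$. The proof works unchanged on any $\sigma$-finite measure space, for any non-negative self-adjoint $\Delta$ with a jointly measurable heat kernel satisfying \eqref{markov}.

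(b) We do not decompose $f$. Instead we cut off its Poisson extension $e^{-t\sqrt L}f$ where the positive function $u_t=e^{-t\sqrt{\alpha\Delta}}|f|$ is large. There are two points.

(i) Every error caused by the cut-off is controlled by a single quantity, the rate at which $\int(u_t-\log(1+u_t))\,d\mu$ decreases. The total decrease is at most $\|f\|_1$.

(ii) The cut-off is made monotone in $t$. The $L^2$ energy of the remaining part then telescopes, and the operator $L$ enters only through self-adjointness and \eqref{dom}.

(c) The following ingredients are borrowed. The use of subordination to bound time derivatives is as in \cite{BDLW}. Following a convex function along a Poisson semigroup, and controlling that semigroup by ergodic averages, go back to Stein \cite{St}; see \cite{LLL} for their use at the endpoint. Lemma \ref{ims} is a version of the IMS localisation formula, whose form for the square root of the Euclidean Laplacian appears in \cite{LY}. The monotone cut-off plays the role of the stopping time in Gundy's decomposition of martingales \cite{Gu}. The estimate of $I_2$ below is similar in spirit to the domination outside the exceptional set in \cite[Theorem 3.4]{BHV}.
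\end{remark}

\section{Poisson semigroups and energy inequalities}

From now on $C$ denotes a constant depending only on $C_1$. Inequalities between functions hold almost everywhere, $0\cdot\infty=0$, and $\iint$ is taken over $M\times M$ with respect to $d\mu(x)\,d\mu(y)$. We recall the maximal ergodic theorem of Hopf, Dunford and Schwartz.

\begin{thmA}[{\cite[Section VIII.7]{DS}}]
Let $(S_r)_{r\ge0}$ be a strongly continuous semigroup of contractions on $L^1(\mu)$ which also contract the $L^\infty$ norm. Then, with an absolute constant $c$,
$$
\mu\Big\{\sup_{t>0}\Big|\frac1t\int_0^tS_rf\,dr\Big|>\lambda\Big\}\le c\,\frac{\|f\|_1}{\lambda},\qquad f\in L^1,\ \lambda>0.
$$
\end{thmA}

Put $d\nu(s)=(2\sqrt\pi)^{-1}s^{-3/2}\,ds$. For $z\ge0$ and $t>0$ we have the classical formulas
\begin{equation}\label{sub}
e^{-t\sqrt z}=\int_0^\infty te^{-t^2/4s}\,e^{-sz}\,d\nu(s),\qquad
\sqrt z=\int_0^\infty(1-e^{-sz})\,d\nu(s).
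\end{equation}
By the first formula and \eqref{markov}, the self-adjoint operators $e^{-t\sqrt{\alpha\Delta}}$ preserve positivity and contract the $L^1$ and $L^\infty$ norms. Such a semigroup is strongly continuous on $L^1$ \cite[Theorem 1.4.1]{Da}, so Theorem A applies to it. By the second formula, the spectral theorem and Fubini's theorem, every non-negative self-adjoint operator $H$ satisfies
\begin{equation}\label{form}
\langle\sqrt H\,v,w\rangle=\int_0^\infty\langle(I-e^{-sH})v,w\rangle\,d\nu(s),\qquad v\in\operatorname{Dom}(\sqrt H),\ w\in L^2,
\end{equation}
and the integral converges absolutely. Define the symmetric kernel
$$
J(x,y)=\int_0^\infty\fh_{\alpha s}(x,y)\,d\nu(s)\in[0,\infty],
$$
and write $Jw(x)=\int_MJ(x,y)w(y)\,d\mu(y)$ for $w\ge0$.

For $f\in L^1\cap L^2$ and $t>0$ we use the notation
$$
u_t=e^{-t\sqrt{\alpha\Delta}}|f|,\qquad v_t=e^{-t\sqrt L}f .
$$
Note that $u_t\ge0$ and $\|u_t\|_1\le\|f\|_1$.

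\begin{lemma}\label{poisson}
For $0<r\le t$ and $w\in L^2$,
$$
u_t\le\frac tr\,u_r,\qquad |v_t|\le C_1u_t,\qquad |\sqrt L\,e^{-t\sqrt L}w|\le C_1\,J|w| .
$$
\end{lemma}

\begin{proof}
By \eqref{sub}, $u_t/t=\int_0^\infty e^{-t^2/4s}e^{-s\alpha\Delta}|f|\,d\nu(s)$, which is non-increasing in $t$. The second inequality follows from \eqref{sub} and \eqref{dom}. Differentiating the first formula of \eqref{sub} in $t$ gives
$$
\sqrt L\,e^{-t\sqrt L}w=\int_0^\infty\Big(\frac{t^2}{2s}-1\Big)e^{-t^2/4s}\,e^{-sL}w\,d\nu(s).
$$
Since $|2a-1|e^{-a}\le1$ for $a\ge0$, the third inequality follows from \eqref{dom}.
\end{proof}

For $a,b>0$ and a measurable function $W:M\to(0,\infty)$, set
$$
\rho(a,b)=\frac{(a-b)^2}{ab}=\frac ab+\frac ba-2,\qquad
\D(W)=\iint J(x,y)\,\rho\big(W(x),W(y)\big).
$$

\begin{lemma}\label{decay}
There are times $t_j\in[2^{j-1},2^j]$, $j\in\mathbb Z$, such that
$$
\sum_{j\in\mathbb Z}2^j\,\D(1+u_{t_j})\le4\|f\|_1 .
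$$
\end{lemma}

\begin{proof}
Let $\Phi(a)=a-\log(1+a)$ for $a\ge0$, and $F(t)=\int_M\Phi(u_t)\,d\mu$. Then $0\le F\le\|f\|_1$. Since $0\le\Phi''\le1$ and $t\mapsto u_t$ is differentiable in $L^2$, Taylor's formula shows that $F$ is differentiable on $(0,\infty)$, with
$$
-F'(t)=\langle\sqrt{\alpha\Delta}\,u_t,w_t\rangle,\qquad w_t=\Phi'(u_t)=1-\frac1{1+u_t}\in L^2 .
$$
As $u_tw_t\ge0$, \eqref{markov} gives
\begin{align*}
\langle(I-e^{-s\alpha\Delta})u_t,w_t\rangle
&\ge\frac12\iint\fh_{\alpha s}(x,y)\big(u_t(x)-u_t(y)\big)\big(w_t(x)-w_t(y)\big)\\
&=\frac12\iint\fh_{\alpha s}(x,y)\,\rho\big(1+u_t(x),1+u_t(y)\big).
\end{align*}
Integrating against $d\nu(s)$ and using \eqref{form}, we get $-F'(t)\ge\frac12\D(1+u_t)$. By the mean value theorem there is $t_j\in[2^{j-1},2^j]$ with
$$
F(2^{j-1})-F(2^j)=-2^{j-1}F'(t_j)\ge2^{j-2}\,\D(1+u_{t_j}).
$$
Now sum over $j$.
\end{proof}

In the next lemma, $\|L^{1/4}w\|_2=\infty$ if $w\notin\operatorname{Dom}(L^{1/4})$.

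\begin{lemma}\label{ims}
If $v\in\operatorname{Dom}(\sqrt L)$ and $\eta:M\to[0,1]$ is measurable, then
$$
\|L^{1/4}(\eta v)\|_2^2\le\re\langle\sqrt L\,v,\eta^2v\rangle
+\frac{C_1}2\iint J(x,y)\big(\eta(x)-\eta(y)\big)^2|v(x)||v(y)| .
$$
\end{lemma}

\begin{proof}
Since $S=e^{-sL}$ is self-adjoint,
\begin{align*}
\langle(I-S)\eta v,\eta v\rangle-\re\langle(I-S)v,\eta^2v\rangle
&=\tfrac12\big\langle(\eta^2S+S\eta^2-2\eta S\eta)v,v\big\rangle\\
&=\tfrac12\iint h_s(x,y)\big(\eta(x)-\eta(y)\big)^2v(y)\overline{v(x)} .
\end{align*}
Bound the last expression by \eqref{dom} and integrate against $d\nu(s)$. The first term on the left integrates to $\|L^{1/4}(\eta v)\|_2^2$, by \eqref{sub} and Tonelli's theorem. The second integrates to $\re\langle\sqrt L\,v,\eta^2v\rangle$, by \eqref{form}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may take $C_0=1$. The function $\fM(z)=\int_0^\infty ze^{-tz}\tilde m(t)\,dt$ is then bounded by $1$ on $[0,\infty)$, so $\fM(\sqrt L)$ is a contraction on $L^2$. Its adjoint is the operator associated with $\overline{\tilde m}$. The $L^p$ bounds therefore follow from \eqref{weak} by Marcinkiewicz interpolation and duality.

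Fix $f\in L^1\cap L^2$ and $N\in\mathbb N$. Throughout, $k$ runs over $-N,\dots,N$. Truncating the integral and replacing $t$ by $2t$, we set
$$
T_Nf=\int_{2^{1-N}}^{2^{N+2}}\sqrt L\,e^{-t\sqrt L}f\;\tilde m(t)\,dt
=2\sum_k\int_{2^k}^{2^{k+1}}\sqrt L\,e^{-t\sqrt L}v_t\;\tilde m(2t)\,dt .
$$
By the spectral theorem, $T_Nf\to\fM(\sqrt L)f$ in $L^2$, and hence almost everywhere along a subsequence. By Fatou's lemma and homogeneity in $f$, it is enough to prove
\begin{equation}\label{goal}
\mu\{|T_Nf|>2\}\le C\|f\|_1 .
\end{equation}

With the times $t_j$ of Lemma \ref{decay}, define
$$
W_k=1+\max_{k\le j\le N}u_{t_j},\qquad \Omega=\{W_{-N}>2\}.
$$
The functions $W_k$ are non-increasing in $k$, and $W_k\le2$ outside $\Omega$. If $2^k\le t\le2^{k+1}$, then $t_k\le t\le4t_k$, so Lemma \ref{poisson} gives
\begin{equation}\label{vW}
|v_t|\le4C_1W_k,\qquad 2^k\le t\le2^{k+1}.
\end{equation}

Taking maxima does not spoil Lemma \ref{decay}. Indeed, let $(a_j)$ and $(b_j)$ be finite families of positive numbers with maxima $a$ and $b$. Say $a\ge b$ and $a=a_i$. Then $1\le a/b\le a_i/b_i$, and therefore $\rho(a,b)\le\rho(a_i,b_i)\le\sum_j\rho(a_j,b_j)$. It follows that $\D(W_k)\le\sum_{j\ge k}\D(1+u_{t_j})$. Since $\sum_{k\le j}2^k\le2^{j+1}$, we obtain
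\begin{equation}\label{key}
\sum_k2^k\,\D(W_k)\le8\|f\|_1 .
\end{equation}

Our cut-off functions are
$$
\eta_k=\min\big\{1,\,(8/W_k-1)_+\big\}.
$$
They are non-decreasing in $k$. We have $\eta_k=1$ where $W_k\le4$, and $\eta_k=0$ where $W_k\ge8$. Moreover $|\eta_k(x)-\eta_k(y)|\le8\,|1/W_k(x)-1/W_k(y)|$, that is,
\begin{equation}\label{lip}
\big(\eta_k(x)-\eta_k(y)\big)^2W_k(x)W_k(y)\le64\,\rho\big(W_k(x),W_k(y)\big).
\end{equation}
Write $T_Nf=g+b$, where
\begin{align*}
g&=2\sum_k\int_{2^k}^{2^{k+1}}\sqrt L\,e^{-t\sqrt L}(\eta_kv_t)\;\tilde m(2t)\,dt,\\
b&=2\sum_k\int_{2^k}^{2^{k+1}}\sqrt L\,e^{-t\sqrt L}\big((1-\eta_k)v_t\big)\;\tilde m(2t)\,dt .
\end{align*}
By Chebyshev's inequality,
$$
\mu\{|T_Nf|>2\}\le\mu(\Omega)+\int_{M\setminus\Omega}|b|\,d\mu+\|g\|_2^2=:I_1+I_2+I_3 .
$$
We show that each term is at most $C\|f\|_1$.

\subsection{Estimate of $I_1$}
Integrating $(r/t)u_t\le u_r$ over $0<r<t$ gives $u_t\le\frac2t\int_0^tu_r\,dr$. At each point of $\Omega$ some $u_{t_j}$ exceeds $1$. Hence Theorem A yields $I_1\le C\|f\|_1$.

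\subsection{Estimate of $I_2$}
By Lemma \ref{poisson} and \eqref{vW},
\begin{equation}\label{bad}
|b|\le C\sum_k2^k\,J\big((1-\eta_k)W_k\big).
\end{equation}
If $x\notin\Omega$ and $\eta_k(y)<1$, then $W_k(x)\le2$ and $W_k(y)>4$, so
$$
\rho\big(W_k(x),W_k(y)\big)\ge\frac{(W_k(y)/2)^2}{2W_k(y)}=\frac{W_k(y)}8 .
$$
Integrating \eqref{bad} over $M\setminus\Omega$ and using \eqref{key}, we get
$$
I_2\le C\sum_k2^k\,\D(W_k)\le C\|f\|_1 .
$$

\subsection{Estimate of $I_3$}
Let
$$
E=\sum_k\int_{2^k}^{2^{k+1}}\|L^{1/4}(\eta_kv_t)\|_2^2\,dt .
$$
We first show that $E\le C\|f\|_1$. Apply Lemma \ref{ims} to $v_t$ and $\eta_k$. The first term on its right side is $-\frac12\frac d{dt}\|\eta_kv_t\|_2^2$. The second is at most $C\,\D(W_k)$, by \eqref{vW} and \eqref{lip}. Integrating in $t$, summing over $k$ and using \eqref{key}, we find
$$
E\le\frac12\int_M\sum_k\eta_k^2\big(|v_{2^k}|^2-|v_{2^{k+1}}|^2\big)\,d\mu+C\|f\|_1 .
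$$
By summation by parts, the integrand is at most
$$
\eta_{-N}^2|v_{2^{-N}}|^2+\sum_{k>-N}(\eta_k^2-\eta_{k-1}^2)\,|v_{2^k}|^2 .
$$
Where $\eta_k\ne0$ we have $W_k<8$, so $|v_{2^k}|\le C$ by \eqref{vW}. Thus the first term is at most $C|v_{2^{-N}}|\le Cu_{2^{-N}}$. The differences $\eta_k^2-\eta_{k-1}^2$ are non-negative, vanish where $\eta_k=0$, vanish outside $\Omega$, and add up to at most $1$. Thus the second term is at most $C\chi_\Omega$. By the estimate of $I_1$,
\begin{equation}\label{energy}
E\le C\|f\|_1+C\mu(\Omega)\le C\|f\|_1 .
\end{equation}

Now let $\varphi\in L^2$. The spectral theorem gives $\int_0^\infty\|L^{1/4}e^{-t\sqrt L}\varphi\|_2^2\,dt\le\frac12\|\varphi\|_2^2$. By the Cauchy--Schwarz inequality,
$$
|\langle g,\varphi\rangle|\le2\sum_k\int_{2^k}^{2^{k+1}}\|L^{1/4}(\eta_kv_t)\|_2\,\|L^{1/4}e^{-t\sqrt L}\varphi\|_2\,dt\le\sqrt{2E}\,\|\varphi\|_2 .
$$
Hence $I_3\le2E\le C\|f\|_1$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

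\begin{remark}
The same decomposition gives the weak type $(1,1)$ estimate, also stated in \cite{BDLW}, for the square functions
$$
\Big(\int_0^\infty\big|(t\sqrt L)^\kappa e^{-t\sqrt L}f\big|^2\frac{dt}t\Big)^{1/2}
=2^\kappa\Big(\int_0^\infty\big|(t\sqrt L)^\kappa e^{-t\sqrt L}v_t\big|^2\frac{dt}t\Big)^{1/2},\quad\kappa=1,2,\dots.
$$
Restrict the last integral to $[2^{-N},2^{N+1}]$ and split $v_t=\eta_kv_t+(1-\eta_k)v_t$ as above. The spectral theorem gives $\|(t\sqrt L)^\kappa e^{-t\sqrt L}w\|_2^2\le C_\kappa t\|L^{1/4}w\|_2^2$, so the first part has squared $L^2$ norm at most $C_\kappa E$. Since $t^{\kappa-1}\partial_t^\kappa(te^{-t^2/4s})$ is bounded, the proof of Lemma \ref{poisson} gives $|(t\sqrt L)^\kappa e^{-t\sqrt L}w|\le C_\kappa t\,J|w|$, so the second part satisfies \eqref{bad}. Conclude by \eqref{energy} and the estimates of $I_1$ and $I_2$, and let $N\to\infty$.
\end{remark}

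\end{document}
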